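\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\To}{\longrightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rigid balls in the weak topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For uncountable $\Gamma$ and $1<p<\infty$, we construct $2^{|\Gamma|}$
equivalent norms on $\ell_p(\Gamma)$ whose balls, in the weak topology, are
pairwise nonhomeomorphic and have no self-homeomorphisms other than
$\pm\mathrm{Id}$. We also renorm every nonseparable reflexive space so that
each homeomorphism of its ball onto a convex set is affine on a subspace
with separable quotient. The latter method gives a convex Eberlein compact
which is not homeomorphic to any weakly compact convex subset of a Banach
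space, answering a question of Avil\'es and Kalenda.
\end{abstract}

\maketitle

By the \emph{ball} of a real Banach space $X$ we mean its closed unit ball
$B_X$ with the weak topology. It is compact exactly when $X$ is reflexive.
For $X=\ell_p(\Gamma)$, $1<p<\infty$, a coordinatewise change of variable
identifies it with
$$B(\Gamma)=\Big\{x\in[-1,1]^\Gamma:\sum_{\gamma\in\Gamma}|x_\gamma|\leq 1\Big\},$$
whose closed subsets are, up to homeomorphism, the uniform Eberlein
compacta. For separable reflexive spaces of infinite dimension, the topology
of the ball retains nothing of the norm or of the linear structure
\cite{Keller,Klee}:

\begin{thm}[Keller, Klee]\label{keller}
Every infinite-dimensional metrizable compact convex subset of a locally
convex space is homeomorphic to the Hilbert cube. In particular, its
homeomorphisms act transitively on it.
\end{thm}

Avil\'es \cite{Aball} showed that the nonseparable case is different. He
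proved that $B(\Gamma)$ is polyadic, so that it has the Ramsey property (Q)
of Bell \cite{Bell}, and he used a graph on $\omega_1$ to define an
equivalent norm on $\ell_p(\Gamma)$ whose ball fails (Q). Avil\'es and
Kalenda \cite{AKfiber} then distinguished infinitely many balls, among them
the finite powers of $B(\Gamma)$, by means of fiber orders. All these
examples have many homeomorphisms. Part of the flexibility of the Hilbert
cube does survive: it was recently shown in \cite{Arelatives} that
$B(\Gamma)$ is homeomorphic to its positive part and to
$B(\Gamma)\times[0,1]^\N$. Our main result is that an arbitrarily small
change of the norm can remove all of it.

\begin{thm}\label{rigid}
Let $\Gamma$ be uncountable, $1<p<\infty$ and $\eps>0$. There are
$2^{|\Gamma|}$ uniformly convex norms on $\ell_p(\Gamma)$, all lying between
$\|\cdot\|_p$ and $(1+\eps)\|\cdot\|_p$, such that no two of their balls are
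homeomorphic, and the only homeomorphisms of each ball onto itself are
$x\mapsto x$ and $x\mapsto -x$.
\end{thm}

Both conclusions are optimal, since there are only $2^{|\Gamma|}$ equivalent
norms. The second one may be compared with the theorem of Jarosz
\cite{Jarosz} that every real Banach space can be renormed to have no
surjective linear isometries other than $\pm\mathrm{Id}$.

The topology of a ball can also determine its linear structure. In
Theorem~\ref{linear} we renorm an arbitrary nonseparable reflexive space so
that every homeomorphism of its ball onto another ball, sending $0$ to $0$,
is a linear isometry on a subspace with separable quotient. We deduce that a
reflexive space is separable if and only if all its equivalent norms have
homeomorphic balls (Corollary~\ref{converse}). Finally, Avil\'es and Kalenda
asked in \cite[Problem 12]{AKproblems} whether every convex Eberlein compact
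is homeomorphic to a weakly compact convex subset of a Banach space.
Theorem~\ref{eberlein} gives a negative answer and determines the least
weight of a counterexample. All results are proved in ZFC.

The proof of Theorem~\ref{rigid} uses graph norms, as in \cite{Aball}, but
it needs infinitely many independent substitutes for (Q). We obtain them
from ladder systems on disjoint stationary sets, a device familiar from the
theory of almost free groups \cite{EM}. Let $S\subset\omega_1$ be
stationary. We say that a space $U$ has \emph{property $(Q_S)$} if, whenever
$F_\alpha\subset V_\alpha\subset U$ for $\alpha<\omega_1$, with $F_\alpha$
compact and $V_\alpha$ open, there are $\delta<\delta'$ in $S$, with
$\delta$ as large as we wish, such that
\begin{equation}\label{QS}
F_\alpha\cap F_{\delta'}\neq\emptyset\ \Longrightarrow\
V_\alpha\cap V_\delta\neq\emptyset\qquad\text{for every }\alpha<\delta.
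\end{equation}
Our norms are built so that the values of certain seminorms at a point of
the sphere can be read from the properties $(Q_S)$ of its neighborhoods.
Throughout, $\N=\{1,2,\ldots\}$, $t^+=\max\{t,0\}$, and $e_\gamma$ denotes a
unit vector.

\medskip

Proof of Theorem~\ref{rigid}: We identify $\Gamma$ with the ordinal sum
$\omega_1+|\Gamma|$ and define one norm for each set
$A\subset\Gamma\setminus\omega_1$.

Fix pairwise disjoint stationary sets $S_n\subset\omega_1$, $n\in\N$,
consisting of limits of limit ordinals. The sets
$$T_n=S_n\cup\{\lambda+n:\lambda<\omega_1\text{ a limit ordinal}\}$$
are pairwise disjoint. For $\delta\in S_n$ choose a cofinal subset
$L_\delta$ of $\delta$, of order type $\omega$ and contained in
$T_n\setminus S_n$. Let $G_n$ be the graph on $T_n$ whose edges are the
pairs $\{\alpha,\delta\}$ with $\delta\in S_n$ and $\alpha\in L_\delta$, and
put
$$N_n(x)=\sup\big(\{|x_\gamma|:\gamma\in T_n\}\cup
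\{|x_\alpha|+|x_\delta|:\{\alpha,\delta\}\in G_n\}\big).$$
The seminorms that we want to recover from the topology are
\begin{align*}
s_k(x)&=\sup\Big\{\sum_{\gamma\in E}|x_\gamma|:|E|\leq k\Big\}\qquad(k\in\N),\\
\rho(x)&=\max\Big\{2\|x\|_\infty,\ \sup_{\gamma<\gamma'}|2x_\gamma+x_{\gamma'}|\Big\},\\
a(x)&=\|x\cdot 1_A\|_\infty.
\end{align*}
We call them the \emph{test seminorms}. Let $(q_n,r_n,\eta_n)_{n\in\N}$
list, each one infinitely often, all triples formed by a test seminorm and
two positive rationals. The order of the list is the same for all $A$.
Choose $\theta_n>0$ with
$\theta_n(q_n+\eta_nN_n)\leq 2^{-n}\eps\|\cdot\|_\infty$, and define
\begin{gather*}
\Phi(x)=\|x\|_p^p+\sum_{n=1}^\infty\theta_n\big(q_n(x)+\eta_nN_n(x)-r_n\big)^+,\\
K=K_A=\{x\in\ell_p(\Gamma):\Phi(x)\leq 1\}.
\end{gather*}

The function $\Phi$ is convex, even and Lipschitz on bounded sets, and
$\|x\|_p^p\leq\Phi(x)\leq\|x\|_p^p+\eps\|x\|_p$. Hence $K$ is the ball of a
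norm between $\|\cdot\|_p$ and $(1+\eps)\|\cdot\|_p$, with sphere
$\{\Phi=1\}$. This norm is uniformly convex because $\|\cdot\|_p^p$, and
therefore $\Phi$, is uniformly convex on bounded sets. In particular, at a
point of the sphere the weak and the norm neighborhoods in $K$ coincide. The
weak topology of $K$ is that of pointwise convergence, so a $G_\delta$ set
containing a point $x$ with $\Phi(x)<1$ also contains $x+te_\gamma$ for some
$\gamma$ and some $t>0$. Thus the sphere is exactly the set of $G_\delta$
points of $K$.

Two further facts are immediate from the definitions.
\begin{enumerate}
\item[(a)] None of $\|\cdot\|_p$, $q_m$, $N_m$ increases when the
coordinates of a vector are multiplied by numbers in $[0,1]$.
\item[(b)] Let $j:D\To D'$ be an increasing bijection between subsets of
$\Gamma$ which preserves membership and nonmembership in $A$ and in every
$T_m$. Transporting a vector supported in $D$ along $j$ changes neither
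$\|\cdot\|_p$ nor any test seminorm. It does not change $N_m$ if $j$
preserves the edges and nonedges of $G_m$.
\end{enumerate}

The next two lemmas locate the properties $(Q_{S_n})$ inside $K$.

\begin{lem}\label{holds}
If $U$ is open in $K$ and $q_n\leq r_n-2\eta_n$ on $U$, then $U$ has
$(Q_{S_n})$.
\end{lem}

PROOF: Let $F_\alpha\subset V_\alpha\subset U$ be given. By compactness
there are finite sets $E_\alpha\subset\Gamma$ and rationals $\eps_\alpha>0$
such that a point of $K$ belongs to $V_\alpha$ as soon as it differs from
some point of $F_\alpha$ by less than $\eps_\alpha$ at every coordinate in
$E_\alpha$. The countable sets
$M_\delta=\delta\cup\bigcup_{\alpha<\delta}E_\alpha$ form a continuous
increasing chain, and $M_\delta\cap\omega_1=\delta$ for a closed unbounded
set of $\delta$. From now on we consider only those $\delta\in S_n$ which
satisfy this equality.

Put $P_\delta=E_\delta\setminus M_\delta$. Let $R_\delta\subset M_\delta$
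consist of $E_\delta\cap M_\delta$ together with, for each
$\gamma\in P_\delta$,
\begin{enumerate}
\item[(i)] the least element of $M_\delta$ above $\gamma$, if there is one;
\item[(ii)] all neighbors of $\gamma$ in the graphs $G_m$, $m\neq n$, that
lie in $M_\delta$.
\end{enumerate}
The set $R_\delta$ is finite. Indeed, if $\gamma$ has a neighbor $\mu$ as in
(ii), then $\mu<\delta\leq\gamma$, so $\gamma\in S_m$ and
$\mu\in L_\gamma\cap\delta$. As $\delta\notin S_m$, we have $\gamma>\delta$,
and $L_\gamma\cap\delta$ is finite.

Each $R_\delta$ is contained in $M_\xi$ for some $\xi<\delta$. By the
pressing down lemma, $R_\delta$ is a fixed set $R$ for uncountably many
$\delta$. We refine this uncountable set so that the following hold, which
is possible because each item involves only countably many alternatives.
\begin{itemize}
\item The numbers $\eps_\delta=\eps_0$ and $|R\cup P_\delta|=d$ are constant.
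\item The increasing bijections between the sets $R\cup P_\delta$ fix $R$
pointwise and are isomorphisms with respect to $A$ and to all $T_m$ and
$G_m$.
\item The projections of the sets $F_\delta$ to
$[-1,1]^{R\cup P_\delta}$, identified with $[-1,1]^d$ by the increasing
enumeration, meet the same pieces of a fixed finite partition of this cube
into sets of $\|\cdot\|_\infty$-diameter less than $\eps_0$.
\end{itemize}
We check \eqref{QS} for any two of the remaining ordinals $\delta<\delta'$.

Let $j:M_\delta\cup P_{\delta'}\To M_\delta\cup P_\delta$ be the identity on
$M_\delta$ and the increasing bijection from $P_{\delta'}$ onto $P_\delta$.
Take $\mu\in M_\delta\subset M_{\delta'}$ and $\gamma\in P_{\delta'}$. By
(i), $\gamma<\mu$ holds if and only if $\gamma<\nu\leq\mu$ for some
$\nu\in R$, and the same is true with $j(\gamma)$ in place of $\gamma$. So
$j$ is increasing. By (ii), if $\mu\notin R$ then neither $\gamma$ nor
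$j(\gamma)$ is adjacent to $\mu$ in any $G_m$ with $m\neq n$. So $j$
preserves the edges and nonedges of these graphs.

Now let $\alpha<\delta$ and $y\in F_\alpha\cap F_{\delta'}$. Restrict $y$ to
$M_\delta\cup P_{\delta'}$ and transport it along $j$, obtaining a vector
$z$. By (a) and (b), every summand of $\Phi(z)$, except possibly the $n$th
term of the series, is at most the corresponding summand of $\Phi(y)$. That
term vanishes, since $N_n(z)\leq 2$ and
$q_n(z)\leq q_n(y)\leq r_n-2\eta_n$. Hence $z\in K$. It agrees with $y$ on
$E_\alpha\subset M_\delta$, so $z\in V_\alpha$. On
$R\cup P_\delta\supset E_\delta$ it differs by less than $\eps_0$ from a
point of $F_\delta$, so $z\in V_\delta$. \qed

\begin{lem}\label{fails}
Let $q$ be a test seminorm and $r,\eta$ positive rationals. If an open
subset $U$ of $K$ contains a point at which $q>r$, then $U$ fails
$(Q_{S_n})$ for some $n$ with $(q_n,r_n,\eta_n)=(q,r,\eta)$.
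\end{lem}

PROOF: By norm approximation there is a finitely supported $y\in U$ with
$q(y)>r$ and $\Phi(y)<1$. Choose a finite set $E$ containing the support of
$y$, and $\eps_1>0$, such that
$$V=\{z\in K:|z_\gamma-y_\gamma|<\eps_1\text{ for all }\gamma\in E\}\subset U.$$
Take $n$ with $(q_n,r_n,\eta_n)=(q,r,\eta)$ and $T_n\cap E=\emptyset$, and
let $\alpha_0<\omega_1$ be an upper bound of $E\cap\omega_1$. Consider
distinct $\alpha,\beta\in T_n$ above $\alpha_0$, and $t\geq 0$. At
$y+te_\alpha+te_\beta$ we have $q>r$ by (a), while $N_n$ equals $2t$ if
$\{\alpha,\beta\}\in G_n$ and $t$ otherwise. By (b), the other seminorms in
the definition of $\Phi$ do not depend on $\alpha,\beta$. Therefore
$$\Phi(y+te_\alpha+te_\beta)=
\begin{cases}
\psi(t)+\theta_n\eta t&\text{if }\{\alpha,\beta\}\in G_n,\\
\psi(t)&\text{otherwise,}
\end{cases}$$
where $\psi$ is a continuous unbounded function, independent of
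$\alpha,\beta$, with $\psi(0)<1$. Choose $0<t_0<t_1$ with $\psi(t_1)=1$ and
$\psi(t_0)+\theta_n\eta t_0>1$. As $\Phi$ is Lipschitz on bounded sets, we
can decrease $\eps_1$ so that
\begin{equation}\label{edge}
\Phi(z\cdot 1_E+t_0e_\alpha+t_0e_\beta)>1
\end{equation}
for all $z\in V$ and all edges $\{\alpha,\beta\}\in G_n$ above $\alpha_0$.

For $\alpha\in T_n$ above $\alpha_0$ define
$$F_\alpha=\{z\in K:z|_E=y|_E,\ z_\alpha=t_1\},\qquad
V_\alpha=\{z\in V:z_\alpha>t_0\},$$
and let both sets be empty for the other $\alpha$. If
$\alpha_0<\delta<\delta'$ with $\delta,\delta'\in S_n$, then
$L_{\delta'}\cap\delta$ is finite, so there is
$\alpha\in L_\delta\setminus L_{\delta'}$ above $\alpha_0$. The point
$y+t_1e_\alpha+t_1e_{\delta'}$ lies in $F_\alpha\cap F_{\delta'}$, whereas
$V_\alpha\cap V_\delta=\emptyset$ by \eqref{edge} and (a). Thus \eqref{QS}
fails. \qed

\medskip

We return to the theorem. Let $h:K_A\To K_{A'}$ be a homeomorphism. For a
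test seminorm $q$ of $K_A$, write $q'$ for the corresponding one of
$K_{A'}$; they differ only when $q=a$. We claim that
\begin{equation}\label{preserve}
q'(h(x))=q(x)\qquad\text{for all }x\in K_A.
\end{equation}
Suppose first that $x$ is in the sphere. Then so is $h(x)$, being a
$G_\delta$ point. If $q'(h(x))<q(x)$, choose positive rationals $r,\eta$
with $q'(h(x))<r-2\eta<r<q(x)$. There is an open neighborhood $U'$ of $h(x)$
on which $q'<r-2\eta$. By Lemma~\ref{holds}, $U'$ has $(Q_{S_n})$ for every
$n$ with $(q_n,r_n,\eta_n)=(q,r,\eta)$. By Lemma~\ref{fails}, $h^{-1}(U')$
fails one of these properties, a contradiction. The same argument for
$h^{-1}$ gives \eqref{preserve} on the sphere.

If $\Phi(x)<1$, take sets $H_i$ of $i$ elements disjoint from the support of
$x$, and $t_i>0$ such that $x^i=x+t_i1_{H_i}$ is in the sphere. Since
$it_i^p\leq 1$, the points $x^i$ converge to $x$ uniformly, so
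$q(x^i)\to q(x)$ and $h(x^i)\to h(x)$ weakly. The weak lower semicontinuity
of $q'$ gives $q'(h(x))\leq q(x)$. Applying this also to $h^{-1}$ proves the
claim.

By \eqref{preserve} for the seminorms $s_k$, the nonzero coordinates of $x$
and of $h(x)$ have the same absolute values, with the same multiplicities.
Let $\mathcal U=\{\pm e_\gamma:\gamma\in\Gamma\}$. A vector with exactly $k$
nonzero coordinates is a combination, with positive coefficients, of
elements $u_1,\ldots,u_k\in\mathcal U$ lying on different coordinates. We
call $\{u_1,\ldots,u_k\}$ its signed support. Among such vectors the signed
support is locally constant, and the points of $K_A$ with a given signed
support form a convex set. Hence the signed support of $h(x)$ depends only
on that of $x$.

For $k=1$ this gives $h(tu)=t\sigma(u)$ whenever $t>0$ and $tu\in K_A$,
where $\sigma:\mathcal U\To\mathcal U$ is a bijection because the same holds
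for $h^{-1}$. For any $k$, a small positive multiple of $u_i$ is a limit of
points of $K_A$ with signed support $\{u_1,\ldots,u_k\}$. So the images of
these points have signed support $\{\sigma(u_1),\ldots,\sigma(u_k)\}$. In
particular, $\sigma$ sends vectors on different coordinates to vectors on
different coordinates, which forces $\sigma(-u)=-\sigma(u)$. Moreover, for
$t_1>\cdots>t_k>0$ with $\sum t_iu_i\in K_A$ we have
$$h\Big(\sum_{i=1}^kt_iu_i\Big)=\sum_{i=1}^kt_i\,\sigma(u_{\pi(i)})$$
for a permutation $\pi$, which by connectedness does not depend on the
$t_i$. Letting $t_k\to 0$, we see by induction on $k$ that $\pi$ is the
identity. The points just considered are dense in $K_A$. Therefore $h$ is
the restriction of the linear map
$e_\gamma\mapsto\epsilon_\gamma e_{\tau(\gamma)}$, for some signs
$\epsilon_\gamma$ and some permutation $\tau$ of $\Gamma$.

Let $\gamma<\gamma'$. By \eqref{preserve} and homogeneity,
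$$\rho(2\epsilon_\gamma e_{\tau(\gamma)}+\epsilon_{\gamma'}e_{\tau(\gamma')})
=\rho(2e_\gamma+e_{\gamma'})=5.$$
The left side is at most $4$ unless $\tau(\gamma)<\tau(\gamma')$ and
$\epsilon_\gamma=\epsilon_{\gamma'}$. So all signs agree, and $\tau$ is an
increasing permutation of an ordinal, that is, the identity. We conclude
that $h=\pm\mathrm{Id}$. Now \eqref{preserve} for $q=a$ gives $A=A'$. \qed

\medskip

If $|2x_\gamma+x_{\gamma'}|$ is replaced by $2x_\gamma+x_{\gamma'}$ in the
definition of $\rho$, the same proof gives a weakly compact convex body in
$\ell_p(\Gamma)$ whose only self-homeomorphism is the identity.

We turn to homeomorphisms onto arbitrary convex sets. A closed subspace $X'$
of $X$ will be called \emph{coseparable} if $X/X'$ is separable. For
reflexive $X$ this means that $X'$ is the common kernel of countably many
functionals.

\begin{thm}\label{linear}
Every nonseparable reflexive space $X$ has an equivalent norm whose ball $K$
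has the following properties.
\begin{enumerate}
\item Every homeomorphism of $K$ onto a convex subset of a Hausdorff
topological vector space is affine on $K\cap X'$ for some coseparable
subspace $X'$.
\item Let $h$ be a homeomorphism of $K$ onto the ball of a Banach space $Y$,
with $\|h(0)\|<1$. There are coseparable subspaces $X'\subset X$ and
$Y'\subset Y$ and a linear isomorphism $L$ of $X'$ onto $Y'$ such that
$h=h(0)+L$ on $K\cap X'$. If $h(0)=0$, then $L$ is an isometry.
\item $K$ is not homeomorphic to the ball of any strictly convex Banach
space.
\end{enumerate}
\end{thm}

As in \cite{AKfiber}, the starting point is that continuous maps respect the
fibers of suitable projections onto countably many coordinates. We shall
arrange that these fibers and their limits determine the segments of the
ball. Segments will be labelled by pairs of coordinates, using a theorem of
Todor\v{c}evi\'c \cite{Tod}: \emph{if $\lambda$ is the successor of an
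infinite regular cardinal, there is a coloring $[\lambda]^2\To\lambda$ which
takes all values on the pairs of every subset of cardinality $\lambda$.}
Colorings of this kind were used to construct Banach spaces with few
operators by Shelah and Stepr\=ans \cite{SS} and by Wark \cite{Wark}. We
need a consequence that holds for all uncountable cardinals.

\begin{lem}\label{coloring}
Let $T$ and $\mathcal D$ be sets of the same uncountable cardinality. There
is $c:[T]^2\To\mathcal D$ with the following property. Suppose that
$d_i\in\mathcal D$ and $H_i\subset T$ for $i<\omega_1$, and that each point
of $T$ lies in $H_i$ for only finitely many $i$. Then, for some $i$, the set
$T\setminus H_i$ contains uncountably many pairwise disjoint pairs of color
$d_i$.
\end{lem}

PROOF: Identify $\mathcal D$ with a cardinal $\kappa$, and call a cardinal
good if it is the successor of an infinite regular cardinal. There is a
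family $\mathcal S$ of at most $\kappa$ subsets of $\kappa$, each of good
cardinality, such that every $\omega_1$-sequence in $\kappa$ has infinitely
many terms in one member of $\mathcal S$. If $\kappa$ is good, take
$\{\kappa\}$. If $\kappa$ is a limit cardinal, take the good cardinals below
it; whatever the cofinality of $\kappa$, infinitely many terms of the
sequence have a common bound below $\kappa$. If $\kappa=\lambda^+$ with
$\lambda$ singular, the whole sequence is bounded. In this case we copy the
family for $\lambda$ onto each ordinal in $[\lambda,\kappa)$ by a bijection
and take the union of the copies.

Choose disjoint sets $T_S\subset T$ with $|T_S|=|S|$, for $S\in\mathcal S$.
Let $c$ be a coloring of Todor\v{c}evi\'c $[T_S]^2\To S$ on each of them,
and arbitrary elsewhere. Given $d_i$ and $H_i$, take $S\in\mathcal S$ and a
countably infinite set $I$ with $d_i\in S$ for $i\in I$. The sets
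$T_S\setminus H_i$, $i\in I$, cover $T_S$, so one of them has cardinality
$|S|$. It still contains a pair of color $d_i$ after the removal of any
countable set. \qed

\medskip

A \emph{mean} on a space $K$ is a continuous map $m:K\times K\To K$ with
$m(z,z)=z$ and $m(z,z')=m(z',z)$. For $B\subset\R^\Gamma$ and
$M\subset\Gamma$ we write $B_M=\{x\in B:x|_M=0\}$.

\begin{lem}\label{means}
Let $\Gamma$ be uncountable and let $B\subset\R^\Gamma$ be a symmetric
compact convex set which contains a positive multiple of every $e_\gamma$.
Assume that the finitely supported points of $B_M$ are dense in $B_M$ for
every countable $M$. Let $W$ be the ball of an infinite-dimensional
separable reflexive space. Then there are $\theta>0$ and a symmetric compact
convex set $K$ with
$$\theta W\times B\subset K\subset W\times B$$
such that every mean on $K$ coincides with the midpoint operation on
$\{0\}\times B_M$ for some countable $M$. Consequently, every homeomorphism
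of $K$ onto a convex subset of a Hausdorff topological vector space is
affine on a set of this form.
\end{lem}

PROOF: Fix $b_\gamma>0$ with $u_\gamma=b_\gamma e_\gamma\in B$. Let
$\mathcal D$ be the set of pairs $(x,y)$ of finitely supported vectors with
rational coordinates in $\bigcup_{0<t<1}tB$. Then $|\mathcal D|=|\Gamma|$.
Since $B\cap\R^E$ is a neighborhood of $0$ in $\R^E$ for finite $E$, the set
$\mathcal D\cap B_M^2$ is dense in $B_M^2$ for every countable $M$.

Take disjoint sets $\Gamma_k\subset\Gamma$, $k\in\N$, of cardinality
$|\Gamma|$, and colorings $c_k:[\Gamma_k]^2\To\mathcal D$ as in
Lemma~\ref{coloring}. Say that $(x,y)\in\mathcal D$ is $k$-admissible if $x$
and $y$ lie in $(1-\frac1k)B$ and vanish on $\Gamma_k$. Each element of
$\mathcal D$ is $k$-admissible for large $k$. Let $C_k\subset B$ be the
closed convex hull of the points
\begin{equation}\label{generators}
x+\frac{u_\beta+u_\gamma}{2k},\qquad y+\frac{u_\beta+u_\gamma}{2k},
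\end{equation}
where $\{\beta,\gamma\}\in[\Gamma_k]^2$ and $(x,y)=c_k(\{\beta,\gamma\})$ is
$k$-admissible.

Let $(w_n)$ be a normalized basic sequence in $W$; it is weakly null by
reflexivity. Let $(f_n)$ be a bounded sequence of biorthogonal functionals,
and take $0<\theta\leq1$ with $\theta\|f_n\|\leq\frac12$ for all $n$. Let
$(k_n)$ take every value in $\N$ infinitely often. We define $K$ as the
closed convex hull of $\theta W\times B$ and the sets
$\pm(\{w_n\}\times C_{k_n})$. The functional $f_n$ equals $1$ on the compact
convex set $\{w_n\}\times C_{k_n}$, and it is at most $\frac12$ on the
closed convex hull of all the other generating sets. It follows that
\begin{equation}\label{fiber}
(w_n,x)\in K\iff x\in C_{k_n}.
\end{equation}

Let $m$ be a mean on $K$. Recall that a continuous map from a compact subset
of a product into a metrizable space depends on countably many coordinates.
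So there is a countable $M_0\subset\Gamma$ such that the $W$-component of
$m((w,x),(w',y))$ depends only on $w$, $w'$, $x|_{M_0}$ and $y|_{M_0}$. If
$w=w'$ and $x,y\in B_{M_0}$, this component is $w$, as we see by comparing
with $m((w,x),(w,x))$. In particular
$$m((0,x),(0,y))=(0,\mu(x,y))\qquad(x,y\in B_{M_0})$$
for a continuous symmetric map $\mu:B_{M_0}^2\To B$ with $\mu(x,x)=x$. If
$x,y\in C_k\cap B_{M_0}$ and $k_n=k$, then \eqref{fiber} shows that
$m((w_n,x),(w_n,y))\in\{w_n\}\times C_k$. Passing to the limit along these
$n$, we get
\begin{equation}\label{invariant}
\mu(x,y)\in C_k\qquad\text{whenever }x,y\in C_k\cap B_{M_0}.
\end{equation}

We claim that there is a countable $M_1\supset M_0$ such that $\mu(x,y)$
lies in the segment $[x,y]$ for all $x,y\in B_{M_1}$. By density and
continuity it suffices to have this for $(x,y)\in\mathcal D\cap B_{M_1}^2$.
If no $M_1$ works, we can choose recursively pairs
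$d_i=(x_i,y_i)\in\mathcal D\cap B_{M_0}^2$, $i<\omega_1$, with
$\mu(x_i,y_i)\notin[x_i,y_i]$ and with the sets
$P_i=\operatorname{supp}x_i\cup\operatorname{supp}y_i$ pairwise disjoint. By
separation there are finite linear combinations $g_i$ of coordinate
functionals, with $|g_i|\leq1$ on $B$, such that
\begin{equation}\label{separation}
g_i(\mu(x_i,y_i))>\max\{g_i(x_i),g_i(y_i)\}+4\eta
\end{equation}
for some $\eta>0$. Passing to an uncountable subfamily, we may assume that
$\eta$ does not depend on $i$ and that all $d_i$ are $k$-admissible for the
same $k$.

For $\beta\in\Gamma_k$ put $\ell_\beta(z)=2kz_\beta/b_\beta$. By uniform
continuity of $\ell_\beta\circ\mu$, there is a finite set $E_\beta$ such
that
\begin{equation}\label{label}
|\ell_\beta(\mu(x,y))-\ell_\beta(x)|<\eta
\qquad\text{whenever }x,y\in B_{M_0}\text{ agree on }E_\beta.
\end{equation}
Let $H_i=\{\beta\in\Gamma_k:E_\beta\cap P_i\neq\emptyset\}$. Each $\beta$
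lies in finitely many $H_i$. By Lemma~\ref{coloring} there are an index $i$
and an infinite sequence of disjoint pairs of color $d_i$ which avoid $H_i$,
$M_0$ and the coordinates occurring in $g_i$.

Take one of these pairs $\{\beta,\gamma\}$ and put
$u=(u_\beta+u_\gamma)/2k$. Every $z\in C_k$ satisfies
\begin{equation}\label{inequality}
g_i(z)\leq\max\{g_i(x_i),g_i(y_i)\}+2\big(2-\ell_\beta(z)-\ell_\gamma(z)\big).
\end{equation}
It is enough to verify this at the points \eqref{generators}. Those coming
from $\{\beta,\gamma\}$ are $x_i+u$ and $y_i+u$, at which
$\ell_\beta=\ell_\gamma=1$, and we have $g_i(u)=0$. At those coming from any
other pair, $\ell_\beta+\ell_\gamma\leq1$, so the right side is at least
$1$.

By \eqref{invariant} we may apply \eqref{inequality} to
$z=\mu(x_i+u,y_i+u)$. The two arguments agree on $E_\beta\cup E_\gamma$, so
\eqref{label} gives $\ell_\beta(z),\ell_\gamma(z)>1-\eta$. Hence
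$$g_i(\mu(x_i+u,y_i+u))\leq\max\{g_i(x_i),g_i(y_i)\}+4\eta.$$
Along our sequence of disjoint pairs, $u$ tends to $0$ pointwise. In the
limit we contradict \eqref{separation}, and the claim is proved.

It remains to identify the point $\mu(x,y)$ of the segment. Fix
$\gamma\notin M_1$ and a countable $M\supset M_1\cup\{\gamma\}$ such that
$\mu(x,y)_\gamma$ depends only on $x|_M$ and $y|_M$. For $x,y\in B_M$ and
$0<t<1$, the points $x'=(1-t)x+tu_\gamma$ and $y'=(1-t)y-tu_\gamma$ lie in
$B_{M_1}$, so
$$\mu(x',y')=\lambda_tx'+(1-\lambda_t)y'$$
with $\lambda_t\in[0,1]$. The number $\lambda_t$ is determined by
$\mu(x',y')_\gamma$, and therefore does not depend on $x$ and $y$. Let
$t\to0$ along a sequence for which $\lambda_t$ has a limit $\lambda$. Then
$\mu(x,y)=\lambda x+(1-\lambda)y$ for all $x,y\in B_M$, and
$\lambda=\frac12$ by symmetry.

For the last assertion, if $h$ is such a homeomorphism, consider the mean
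$m(z,z')=h^{-1}\big(\frac12h(z)+\frac12h(z')\big)$. We find that $h$
preserves midpoints on $\{0\}\times B_M$. Being continuous, it is affine
there. \qed

\medskip

Proof of Theorem~\ref{linear}: By \cite{AL} we can write $X=X_0\oplus X_1$
with $X_0$ separable and infinite-dimensional. Like every reflexive space,
$X_1$ has a strong Markushevich basis \cite[Section 5.1]{HMVZ}. This is a
biorthogonal system $(e_\gamma,e_\gamma^*)_{\gamma\in\Gamma}$ such that each
$x\in X_1$ lies in the closed span of $\{e_\gamma:e_\gamma^*(x)\neq0\}$.
Normalize it so that $\|e_\gamma\|=1$, and choose an uncountable
$\Gamma'\subset\Gamma$ on which $\|e_\gamma^*\|$ is bounded. Let $B$ be the
ball of the equivalent norm
$$\max\Big\{\tfrac12\|x\|,\ \sup_{\gamma\in\Gamma'}|e_\gamma^*(x)|\Big\}$$
on $X_1$. For distinct $\beta,\gamma\in\Gamma'$, the segment
$[e_\beta-e_\gamma,e_\beta+e_\gamma]$ lies in its sphere.

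The functionals $e^*_\gamma$ identify $B$, affinely and homeomorphically,
with a subset of $\R^\Gamma$ satisfying the hypotheses of Lemma~\ref{means}.
With $W=B_{X_0}$, the lemma gives the ball $K$ of an equivalent norm on $X$
such that $K\cap X_1=B$. For countable $M$ we have $B_M=K\cap X_M$, where
$X_M=\{x\in X_1:e_\gamma^*(x)=0\text{ for }\gamma\in M\}$ is coseparable in
$X$. This proves (1).

Now let $h:K\To B_Y$ be a homeomorphism, so that $Y$ is reflexive, and put
$y_0=h(0)$. For some countable $M$ we have $h=y_0+L$ on $B_M$, where
$L:X_M\To Y$ is linear, bounded and injective. As $B_M$ is a $G_\delta$ set
in $K$, its image is a $G_\delta$ set in $B_Y$. So there is a coseparable
$Y'\subset Y$ with
$$Z:=B_Y\cap(y_0+Y')\subset h(B_M).$$
The subspace $X'=L^{-1}(Y')$ is coseparable in $X$, and
$L(K\cap X')=Z-y_0$. If $\|y_0\|<1$, this set is a norm neighborhood of $0$
in $Y'$, so $L$ maps $X'$ isomorphically onto $Y'$. If $y_0=0$, it is the
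ball of $Y'$. This proves (2).

Suppose finally that $Y$ is strictly convex. Then $\|y_0\|<1$, because $y_0$
is the midpoint of a nondegenerate segment of $B_Y$. By the previous
paragraph, $y_0+L$ maps the unit sphere of $X'$ onto the boundary of $Z$ in
$y_0+Y'$, which lies in the unit sphere of $Y$. But $K\cap X'$ is a
$G_\delta$ subset of $B$ containing $0$, so it contains $B_{M'}$ for some
countable $M'$. Thus the unit sphere of $X'$ contains a nondegenerate
segment, and so does that of $Y$. This contradiction proves (3). \qed

\begin{cor}\label{converse}
A reflexive Banach space is separable if and only if the balls of all its
equivalent norms are homeomorphic.
\end{cor}

PROOF: In the separable case this is Theorem~\ref{keller}, or elementary if
the dimension is finite. A nonseparable reflexive space has an equivalent
strictly convex norm \cite{AL}, whose ball is not homeomorphic to the one
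given by Theorem~\ref{linear}. \qed

\medskip

Our last result concerns convex Eberlein compacta, that is, compact convex
subsets of locally convex spaces which are homeomorphic to weakly compact
subsets of Banach spaces. It is observed in \cite{AKproblems} that the
homeomorphism cannot always be chosen affine, because subspaces of weakly
compactly generated spaces need not be weakly compactly generated
\cite{Rosenthal}. The question left open there is whether it can be chosen
with convex range. Let $\mathfrak b$ be the least cardinality of a subset of
$\N^\N$ which is unbounded under eventual domination. We apply
Lemma~\ref{means} to a convex set built from such a family, in the spirit of
the examples in \cite{Rosenthal} and \cite{Alow}.

\begin{thm}\label{eberlein}
There is a convex uniform Eberlein compact of weight $\mathfrak b$ which is
not homeomorphic to any weakly compact convex subset of a Banach space. No
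convex Eberlein compact of smaller weight has this property.
\end{thm}

PROOF: Let $\Gamma\subset\N^\N$ be an unbounded family of increasing
sequences with $|\Gamma|=\mathfrak b$. For $\gamma\in\Gamma$, the function
$$\varphi_\gamma(t)=\sum_{n=1}^\infty\frac{(t-2^{-n})^+}{2^n\gamma(n)}$$
is a convex increasing homeomorphism of $[0,\infty)$, with
$\varphi_\gamma(1)\leq1$ and $\varphi_\gamma(2^{-k})\leq1/\gamma(k)$ for all
$k$. Put
$$B=\Big\{x\in\R^\Gamma:\sum_{\gamma\in\Gamma}\varphi_\gamma(|x_\gamma|)\leq1\Big\}.$$
Replacing each $x_\gamma$ by
$\operatorname{sign}(x_\gamma)\varphi_\gamma(|x_\gamma|)$ maps $B$
homeomorphically onto $B(\Gamma)$. The set $B$ is symmetric and convex,
contains every $e_\gamma$, and is stable under setting coordinates to zero.
So Lemma~\ref{means} applies, with $W=B_{\ell_2}$. The resulting set $K$
satisfies $\{0\}\times B\subset K\subset B_{\ell_2}\times B$, hence it is a
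convex uniform Eberlein compact of weight $\mathfrak b$.

Suppose that $h$ maps $K$ homeomorphically onto a weakly compact convex
subset of a Banach space $Y$. For some countable $M$, the map
$L(x)=h(0,x)-h(0,0)$ on $B_M$ is the restriction of an injective linear map,
and it is continuous into the weak topology. A countable union of bounded
subsets of $\N^\N$ is bounded, so for some $n$ the family
$$\{\gamma\in\Gamma\setminus M:\|Le_\gamma\|>1/n\}$$
is unbounded. We can therefore find $k$ and distinct members
$\gamma_1,\gamma_2,\ldots$ of it with $\gamma_j(k)\geq2^j$. For every
$J\subset\N$, the point $2^{-k}\sum_{j\in J}e_{\gamma_j}$ belongs to $B_M$
and is the pointwise limit of its partial sums. Thus every subseries of
$\sum_jLe_{\gamma_j}$ converges weakly in $Y$. By the Orlicz--Pettis
theorem, $\|Le_{\gamma_j}\|\to0$, a contradiction.

The second statement follows from known results. If $K$ is a convex Eberlein
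compact, then $C(K)$ is weakly compactly generated \cite{AL}, and so are its
closed subspaces of density less than $\mathfrak b$
\cite[Corollary 7]{Alow}. Hence, if the weight of $K$ is less than
$\mathfrak b$, the space of continuous affine functions on $K$ is generated
by a weakly compact set $H$. As in \cite[Section 3]{AKproblems}, evaluation
embeds $K$ affinely as a bounded pointwise compact subset of $C(H)$. By
Grothendieck's theorem, the weak and pointwise topologies agree on this
subset. \qed

\medskip

We do not know whether every nonseparable reflexive space has a ball with no
self-homeomorphisms other than $\pm\mathrm{Id}$.

\begin{thebibliography}{99}

\bibitem{AL}
D.~Amir and J.~Lindenstrauss, \emph{The structure of weakly compact sets in
Banach spaces}, Ann. of Math. (2) \textbf{88} (1968), 35--46.

\bibitem{Alow}
A.~Avil\'es, \emph{Radon-Nikod\'ym compact spaces of low weight and Banach
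spaces}, Studia Math. \textbf{166} (2005), 71--82.

\bibitem{Aball}
\bysame, \emph{The unit ball of the Hilbert space in its weak topology},
Proc. Amer. Math. Soc. \textbf{135} (2007), 833--836.

\bibitem{Arelatives}
\bysame, \emph{Homeomorphism between close relatives of Hilbertian balls},
preprint (2026), arXiv:2607.01924.

\bibitem{AKfiber}
A.~Avil\'es and O.~F.~K. Kalenda, \emph{Fiber orders and compact spaces of
uncountable weight}, Fund. Math. (2009).

\bibitem{AKproblems}
\bysame, \emph{Compactness in Banach space theory -- selected problems},
Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat. RACSAM \textbf{104}
(2010), 337--352; arXiv:1005.4303.

\bibitem{Bell}
M.~Bell, \emph{A Ramsey theorem for polyadic spaces}, Fund. Math.
\textbf{150} (1996), 189--195.

\bibitem{EM}
P.~C. Eklof and A.~H. Mekler, \emph{Almost free modules. Set-theoretic
methods}, revised ed., North-Holland, Amsterdam, 2002.

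\bibitem{HMVZ}
P.~H\'ajek, V.~Montesinos, J.~Vanderwerff, and V.~Zizler, \emph{Biorthogonal
systems in Banach spaces}, Springer, New York, 2008.

\bibitem{Jarosz}
K.~Jarosz, \emph{Any Banach space has an equivalent norm with trivial
isometries}, Israel J. Math. \textbf{64} (1988), 49--56.

\bibitem{Keller}
O.-H. Keller, \emph{Die Homoiomorphie der kompakten konvexen Mengen im
Hilbertschen Raum}, Math. Ann. \textbf{105} (1931), 748--758.

\bibitem{Klee}
V.~L. Klee, \emph{Some topological properties of convex sets}, Trans. Amer.
Math. Soc. \textbf{78} (1955), 30--45.

\bibitem{Rosenthal}
H.~P. Rosenthal, \emph{The heredity problem for weakly compactly generated
Banach spaces}, Compositio Math. \textbf{28} (1974), 83--111.

\bibitem{SS}
S.~Shelah and J.~Stepr\=ans, \emph{A Banach space on which there are few
operators}, Proc. Amer. Math. Soc. \textbf{104} (1988), 101--105.

\bibitem{Tod}
S.~Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta
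Math. \textbf{159} (1987), 261--294.

\bibitem{Wark}
H.~M. Wark, \emph{A non-separable reflexive Banach space on which there are
few operators}, J. London Math. Soc. (2) \textbf{64} (2001), 675--689.

\end{thebibliography}

\end{document}
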